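\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eone}{\mathsf{e}_1}

\begin{document}

\title{A first-moment proof of linear chemical distances in scale-free Gilbert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the scale-free Gilbert graph on the $d$-dimensional torus of side length $n$, with radii whose tail index $s$ exceeds $d$. Hirsch showed that, with high probability, crossing this graph takes at least $n/(\log n)^\alpha$ hops for every $\alpha>0$, and L\"uchtrath later obtained a linear bound. Both proofs use multi-scale renormalization. We give a one-page proof of the linear bound. It ranks the radii along a path and controls the $k$th largest by a first-moment estimate. The same argument shows that the probability of an exception is of exact order $n^{d-s}$.
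\end{abstract}

\maketitle

\section{Introduction}
\label{intSec}

In a spatial network whose nodes have widely varying ranges, a few far-reaching nodes may greatly reduce the number of hops between distant sites. Hirsch~\cite{hirsch} introduced the scale-free Gilbert graph as a model for such networks. Its nodes are Poisson points on a torus of side length $n$, each carrying a ball with a heavy-tailed radius, and two nodes are joined when one lies in the ball of the other. The central result on its chemical distances, \cite[Theorem 4]{hirsch}, says that large balls are of little help once the tail index $s$ exceeds the dimension $d$: for every $\alpha>0$, crossing the torus typically takes at least $n/(\log n)^\alpha$ hops. Our aim is a short proof of this theorem. We begin with the existing approaches.

The original proof works with nested cubes of side lengths about $n^{p^k}$, where $p<1$. It defines good cubes recursively, compares them with Bernoulli percolation, and follows a path through the scales by a multi-scale loop erasure. A fraction of the length is lost at every scale, which produces the logarithm. The linear bound was left as \cite[Conjecture 5]{hirsch}.

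The linear bound was proved by L\"uchtrath~\cite{luchtrath}, in $\R^d$ and for a large class of spatial random graphs. He adapts Berger's renormalization for long-range percolation~\cite{berger}. This again requires a hierarchy of good boxes, a recursive estimate for the probability of a bad box, and a separate induction on the paths inside good boxes. His theorem covers many models that we do not treat.

The work closest to ours in method concerns greedy paths, where one maximizes the total weight collected along a path of given length~\cite{cggk,martin}. Gou\'er\'e and Marchand~\cite{gm} bound the expected maximal weight per unit length in a marked Poisson process. They count short tours through Poisson points, and then rescale the process and integrate over the level sets of the weights. Applied to the balls above a cutoff radius, this bound controls large balls in continuum first-passage percolation~\cite{gt}, and it could be used for the present problem in a similar way.

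From that theory we need only the tour count. It is the computation in the proof of \cite[Lemma 2.1]{gm}, and we reproduce it as Lemma~\ref{tourLem}. We combine it with the idea of ranking heavy-tailed weights by size, familiar from last-passage percolation~\cite{hm,bt}. Our contribution is the observation that giving each rank its own threshold reduces the theorem, in its linear form, to a single union bound. There are no boxes, no induction over scales and no cutoff, and the only result about Poisson processes that we quote is the Mecke formula.

Section~\ref{defSec} introduces the model and states the results. Section~\ref{proofSec} contains the complete proof of the linear bound. In Section~\ref{rateSec}, we change one threshold to find the order of the error probability.

\section{Model definition and main results}
\label{defSec}

Fix $d\ge2$, and let $\kappa_d$ be the volume of the unit ball in $\R^d$. Let $\T_n$ be the cube $[-n/2,n/2]^d$ with opposite faces identified, and let $o$ be its origin. We write $|\xi-\eta|$ for the toroidal distance between $\xi,\eta\in\T_n$, which never exceeds $\sqrt d\,n/2$.

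Let $X^{(n)}$ be a Poisson process of intensity $1$ on $\T_n$ whose points carry independent radii, each distributed as a random variable $R\ge0$. As in~\cite{hirsch}, we assume that $t^s\P(R>t)\to\beta$ as $t\to\infty$, for some $s,\beta\in(0,\infty)$. Consequently,
\begin{equation}
\label{tailEq}
M=\sup_{t>0}t^s\P(R>t)<\infty.
\end{equation}
The \emph{scale-free Gilbert graph} has vertex set $X^{(n)}$, and distinct vertices $(\xi,r)$ and $(\eta,r')$ are adjacent if $|\xi-\eta|\le\max\{r,r'\}$. This is the graph of~\cite{hirsch}, with edges usable in both directions. The \emph{chemical distance} between two vertices is the least number of edges in a path joining them, and is infinite if there is no such path.

Let $q(\xi)$ be the vertex nearest to $\xi\in\T_n$, and put $\eone=(1,0,\ldots,0)$. We denote by $D_n$ the chemical distance between $q(-n\eone/4)$ and $q(n\eone/4)$, with $D_n=\infty$ if $X^{(n)}$ is empty. An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$.

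\begin{theorem}
\label{mainThm}
Let $s>d$. There is a constant $c=c(d,s,M)>0$ such that, whp, all pairs of vertices at toroidal distance greater than $n/4$ have chemical distance at least $cn$. In particular, $D_n\ge cn$ whp.
\end{theorem}

For every $\alpha>0$ we have $cn\ge n/(\log n)^\alpha$ once $n$ is large, so Theorem~\ref{mainThm} contains \cite[Theorem 4]{hirsch}. Its proof uses no property of $R$ other than~\eqref{tailEq}.

L\"uchtrath~\cite{luchtrath} bounds the probability of an exceptionally short path in $\R^d$ by $n^{d-s+o(1)}$. On the torus, our argument determines this probability up to constant factors.

\begin{theorem}
\label{rateThm}
Let $s>d$, and let $c$ be the constant chosen in the proof of Theorem~\ref{mainThm}. There are $c_1,c_2\in(0,\infty)$ such that, for all large $n$,
$$c_1n^{d-s}\le\P(D_n<cn)\le c_2n^{d-s}.$$
\end{theorem}

\section{Proof of Theorem~\ref{mainThm}}
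\label{proofSec}

We first describe the idea. Points with radius above $t$ have density of order $t^{-s}$, so a path of length of order $n$ should meet at most about $nt^{-s/d}$ of them. Its $k$th largest radius should therefore be at most about $(n/k)^{d/s}$. Since $d/s<1$, the first $cn$ of these numbers add up to a small fraction of $n$, which is too little to cross the torus.

For an integer $k\ge1$ and $t>0$, let $E_k(t)$ be the event that there are distinct points $(\xi_1,r_1),\ldots,(\xi_k,r_k)\in X^{(n)}$ such that, with $\xi_0=o$,
$$r_1,\ldots,r_k>t\qquad\text{and}\qquad\sum_{i=1}^k|\xi_i-\xi_{i-1}|\le dn.$$
These points need not be adjacent in the graph. Put $C=e\,d!\,\kappa_d\,d^dM$.

\begin{lemma}
\label{tourLem}
For all $k\ge1$ and $t>0$, we have $\P(E_k(t))\le\big(C(n/k)^dt^{-s}\big)^k$.
\end{lemma}

\begin{proof}
The multivariate Mecke formula \cite[Theorem 4.4]{lp} states that, for a Poisson process with intensity measure $\mu$ and measurable $f\ge0$, the sum of $f$ over all $k$-tuples of distinct points has expectation $\int f\dd\mu^{\otimes k}$. We apply it to the number of tuples that realize $E_k(t)$. With $\lambda=k/(dn)$, we have $1_{\{u\le dn\}}\le e^{k-\lambda u}$. Hence,
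\begin{align*}
\P(E_k(t))&\le\P(R>t)^k\int_{\T_n^k}\prod_{i=1}^ke^{1-\lambda|\xi_i-\xi_{i-1}|}\dd\xi_k\cdots\dd\xi_1
\le\Big(Mt^{-s}\int_{\R^d}e^{1-\lambda|\xi|}\dd\xi\Big)^k.
\end{align*}
The last integral equals $e\,d!\,\kappa_d\lambda^{-d}$.
\end{proof}

The second ingredient is deterministic.

\begin{lemma}
\label{rankLem}
Let $t_1,\ldots,t_N>0$ satisfy $t_1+\cdots+t_N\le n/8$. If two vertices at toroidal distance greater than $n/4$ have chemical distance less than $N$, then $E_k(t_k)$ occurs for some $k\le N$.
\end{lemma}

\begin{proof}
Follow a shortest path from one vertex to the other, and stop as soon as the sum of the lengths of the traversed edges exceeds $n/4$. This gives distinct vertices $(\xi_1,r_1),\ldots,(\xi_m,r_m)$ with $m\le N$. Their total edge length $\ell=\sum_{i=2}^m|\xi_i-\xi_{i-1}|$ satisfies
$$n/4<\ell\le n/4+\sqrt d\,n/2.$$
Since $|\xi_i-\xi_{i-1}|\le r_{i-1}+r_i$, we have
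$$r_1+\cdots+r_m\ge\ell/2>n/8\ge t_1+\cdots+t_m.$$
Thus, for some $k\le m$, the $k$th largest of $r_1,\ldots,r_m$ exceeds $t_k$. Start at $o$ and visit $k$ vertices with the largest radii, in the order in which they lie on the path. By the triangle inequality, this tour has length at most $|\xi_1-o|+\ell\le(1/4+\sqrt d)\,n\le dn$. So $E_k(t_k)$ occurs.
\end{proof}

It remains to choose the thresholds.

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Put $\gamma=(s+d)/(2s)<1$ and $\delta=\gamma s-d=(s-d)/2>0$. Choose $c>0$ so small that
$$(2c)^{1-\gamma}\le(1-\gamma)/16\qquad\text{and}\qquad C(2c)^\delta\le1/2.$$
For $n\ge1/c$, let $N=\lceil cn\rceil\le2cn$ and $t_k=(n/k)^\gamma$. The first condition on $c$ gives
\begin{equation}
\label{sumEq}
\sum_{k=1}^Nt_k\le n^\gamma\int_0^{2cn}u^{-\gamma}\dd u=\frac{(2c)^{1-\gamma}}{1-\gamma}\,n\le\frac n{16}.
\end{equation}
The second gives $C(k/n)^\delta\le1/2$ for all $k\le N$. Therefore, by Lemma~\ref{tourLem},
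$$\sum_{k=1}^N\P(E_k(t_k))\le\sum_{k=1}^N\big(C(k/n)^\delta\big)^k\le Cn^{-\delta}\sum_{k\ge1}k^\delta2^{1-k},$$
which tends to $0$ as $n\to\infty$. Lemma~\ref{rankLem} now yields the first assertion.

For the second assertion, note that the balls of radius $n/10$ around $\pm n\eone/4$ both contain a vertex, except with probability at most $2\exp(-\kappa_d(n/10)^d)$. When they do, $q(-n\eone/4)$ and $q(n\eone/4)$ are at toroidal distance at least $n/2-n/5>n/4$.
\end{proof}

\section{Proof of Theorem~\ref{rateThm}}
\label{rateSec}

The main contribution to the error probability comes from a single ball with radius of order $n$. To see this, we treat the largest radius separately.

\begin{proof}[Proof of Theorem~\ref{rateThm}]
Keep $c$, $N$ and $t_2,\ldots,t_N$ as above, but take $t_1=n/16$. By~\eqref{sumEq}, the thresholds still sum to at most $n/8$, so Lemma~\ref{rankLem} applies. Lemma~\ref{tourLem} gives $\P(E_1(t_1))\le16^sCn^{d-s}$ and
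$$\sum_{k=2}^N\P(E_k(t_k))\le\sum_{k=2}^N\big(C(k/n)^\delta\big)^k\le C^2n^{-2\delta}\sum_{k\ge2}k^{2\delta}2^{2-k}.$$
Since $2\delta=s-d$, both bounds are $O(n^{d-s})$. Adding the probability $2\exp(-\kappa_d(n/10)^d)$ from the previous proof gives the upper bound.

Conversely, a vertex with radius greater than $\sqrt d\,n/2$ is adjacent to all other vertices. If there is one, then $D_n\le2$, which is less than $cn$ for large $n$. The number of such vertices is Poisson distributed with mean
$$n^d\,\P(R>\sqrt d\,n/2)=(1+o(1))\,\beta\,(2/\sqrt d)^s\,n^{d-s}.$$
This mean tends to $0$, so the probability that such a vertex exists is asymptotically equal to it. The lower bound follows.
\end{proof}

\end{document}
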